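\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conj}{\mathbf{conj}}

\title[Rigidity on subsets by counting subwords]{Length spectrum rigidity on subsets by counting subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantrell and Reyes proved that if two normalised hyperbolic metrics on a hyperbolic group have different marked length spectra, then any set of conjugacy classes on which the spectra agree up to a sublinear error has less than full growth rate. We give a short proof of this theorem, with the same explicit gap. The main step is one application of the Cauchy--Schwarz inequality to a Poincar\'e series, weighted by the number of times that a given element occurs along a geodesic. No boundary measures, flows or symbolic codings are used.
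\end{abstract}

\maketitle

\section{Introduction}

Consider a closed surface of genus at least two. A negatively curved metric on it assigns to every non-trivial conjugacy class of the fundamental group the length of a closed geodesic, and by theorems of Otal \cite{otal} and Croke \cite{croke} these lengths determine the metric up to isometry. One does not need to know all of them. Sawyer \cite{sawyer} showed that a set of classes of subexponential growth can be ignored, and Gogolev and Rodriguez Hertz \cite{gogolev.hertz} that a single homology class is enough.

Cantrell and Reyes \cite{CR} found a statement of this kind that holds in every non-elementary hyperbolic group: any set of classes of full growth rate determines the normalised length spectrum. Their proof depends on a rigidity theorem for Manhattan curves, which comes from ergodic theory. In this note we prove their theorem by an elementary count.

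\subsection{The coarse geometric setting}
Let $\G$ be a non-elementary hyperbolic group, with identity $o$ and set of conjugacy classes $\conj$. We denote by $\Dc_\G$ the set of left-invariant, Gromov hyperbolic pseudo metrics on $\G$ that are quasi-isometric to a word metric. Two of them, $d$ and $d_\ast$, are \emph{roughly similar} if $d-\tau d_\ast$ is bounded for some $\tau>0$, and \emph{roughly isometric} if we can take $\tau=1$. For $d\in\Dc_\G$, $x\in\G$ and $E\subset\conj$ put
\[
\ell_d[x]=\lim_{n\to\infty}\frac{d(o,x^n)}{n},\qquad
v_d(E)=\limsup_{T\to\infty}\frac1T\log\#\{[x]\in E:\ell_d[x]\le T\}.
\]
The \emph{growth rate} of $d$ is $v_d=v_d(\conj)$. The \emph{Manhattan curve} of a pair $d,d_\ast\in\Dc_\G$, a notion due to Burger \cite{burger}, is the function
\[
\theta_{d_\ast/d}(t)=\inf\Big\{b\in\R:\sum_{x\in\G}e^{-td_\ast(o,x)-bd(o,x)}<\infty\Big\}.
\]
As in \cite[Def.~3.1]{CR} we set
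\[
\beta(d,d_\ast)=v_d\sup_{t\in[0,1]}\big(1-t-\theta_{v_{d_\ast}d_\ast/v_dd}(t)\big).
\]

\subsection{Rigidity on subsets}
The following is \cite[Thm.~1.4]{CR}, with condition (3) added from \cite[Thm.~3.6]{CR}.

\begin{theorem}[Cantrell--Reyes]\label{thm.main}
For all $d,d_\ast\in\Dc_\G$ we have $0\le\beta(d,d_\ast)\le v_d$, and these three conditions are equivalent:
\begin{enumerate}
\item $v_d\ell_d[x]\ne v_{d_\ast}\ell_{d_\ast}[x]$ for some $x\in\G$;
\item $\beta(d,d_\ast)>0$; and,
\item $d$ and $d_\ast$ are not roughly similar.
\end{enumerate}
Moreover, let $f:\R\to\R_{\ge0}$ satisfy $f(t)=o(t)$ as $t\to\infty$. If $E\subset\conj$ and $|v_d\ell_d[x]-v_{d_\ast}\ell_{d_\ast}[x]|\le f(\ell_d[x])$ for every $[x]\in E$, then
\begin{equation}\label{eq.gap}
v_d(E)\le v_d-\beta(d,d_\ast).
\end{equation}
\end{theorem}

The inequality \eqref{eq.gap} follows quickly from the definition of $\beta$. The difficulty is to show that $\beta$ is positive, and it is contained in the next statement.

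\begin{theorem}\label{thm.average}
Suppose that $d,d_\ast\in\Dc_\G$ have growth rate $1$ and that $d-d_\ast$ is unbounded. Then there is $s<1$ such that
\[
\sum_{x\in\G}e^{-s(d(o,x)+d_\ast(o,x))/2}<\infty.
\]
\end{theorem}

Theorem \ref{thm.average} is a form of the theorem of Cantrell and Tanaka \cite[Thm.~1.1]{CT} that the Manhattan curve is a line only for roughly similar metrics, and this is the result on which \cite{CR} relies. Building on work of Furman \cite{furman}, they prove it with Patterson--Sullivan measures, double ergodicity and Lebesgue differentiation on the boundary. Canary, Zhang and Zimmer \cite[Thm.~13.1]{CZZ} also use Patterson--Sullivan measures to prove an analogue for transverse linear groups. More recently Cantrell, Carrasco, Corso and Rodriguez Hertz \cite{CCCR} recovered the theorem from a symbolic coding and a theory of Gibbs states for quasimorphisms. Wan, Xu and Yang \cite{WXY} treat length spectrum rigidity by metric geometry alone, but their theorem on large subsets takes a strict convexity dichotomy for the Manhattan curve as a hypothesis.

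Our proof of Theorem \ref{thm.average} has three steps. Let $P(s)$ be the Poincar\'e series of a metric, and let $N_w(z)$ count the occurrences of an element $w$ along a geodesic word for $z$.
\begin{enumerate}
\item By cutting and joining words, we estimate the first two moments of $N_w$ in terms of $P$ (Lemma \ref{lem.moments}).
\item The case $w=o$ says that $-P'$ is comparable to $P^2$, so that $P(s)$ is comparable to $1/(s-v)$, where $v$ is the critical exponent (Lemma \ref{lem.pole}).
\item Cauchy--Schwarz bounds the first moment of $N_w$ for $(d+d_\ast)/2$ in terms of its second moment for $d_\ast$. If $(d+d_\ast)/2$ has growth rate $1$, the poles cancel and we are left with $d_\ast(o,w)\le d(o,w)+C$.
\end{enumerate}

\begin{remark*}
1) The contribution of this note is the argument in Step (3), and the observation that the count in Step (1) supplies everything it needs. The lemmas of Section \ref{sec.prelim} are known, and the derivation of \eqref{eq.gap} is essentially that of \cite{CR}.

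\noindent 2) Several ideas have precedents. The moment estimates play the part of the Gibbs and correlation bounds in the work of Bowen \cite{bowen} and Feng \cite{feng} on equilibrium states. Comparing two weights through their geometric mean goes back to Kakutani \cite{kakutani}. The conclusion of Step (2) also follows from Coornaert's growth estimate \cite{coornaert}. Our route to it, through a differential inequality, is borrowed from percolation \cite{AN}, and Gou\"ezel \cite{gouezel} uses a similar inequality for Green functions of hyperbolic groups.

\noindent 3) The argument is effective, and gives a lower bound for $\beta$ from a single group element (Corollary \ref{cor.effective}). We do not revisit the continuity and domination theorems of \cite{CR}.
\end{remark*}

\subsection*{Organisation}
Section \ref{sec.prelim} collects standard hyperbolic geometry. Theorem \ref{thm.average} is proved in Section \ref{sec.average} and Theorem \ref{thm.main} in Section \ref{sec.subsets}. Section \ref{sec.applications} contains two short consequences.

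\section{Preliminaries}\label{sec.prelim}

\subsection{Hyperbolic groups and metrics}
Fix a finite symmetric generating set $S$, with word length $|\cdot|$ and word metric $d_S$. Write $(x|y)=\frac12(|x|+|y|-|x^{-1}y|)$, and choose $\delta\ge0$ so that $(x|y)\ge\min\{(x|z),(z|y)\}-\delta$ for all $x,y,z\in\G$. For each $z\in\G$ we fix a geodesic $o=z_0,z_1,\dots,z_{|z|}=z$ in the Cayley graph.

The following general facts are the only results that we quote.
\begin{enumerate}
\item[(H1)] Every hyperbolic metric space embeds isometrically in a geodesic hyperbolic space \cite[Thm.~4.1]{BS}.
\item[(H2)] In a geodesic hyperbolic space, an $(L,L)$-quasi-geodesic segment is at bounded Hausdorff distance from any geodesic with the same endpoints \cite[Thm.~III.H.1.7]{BH}. Consequently, if two bi-infinite $(L,L)$-quasi-geodesics are at finite Hausdorff distance, then this distance is bounded. Both bounds depend only on $L$ and the space.
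\item[(H3)] For each $R\ge0$ there are $L,M$ such that a path in the Cayley graph is an $(L,L)$-quasi-geodesic whenever its subpaths of length at most $M$ are $(1,R)$-quasi-geodesics \cite[Ch.~3]{CDP}.
\item[(H4)] The group $\G$ has exponential growth, and contains three elements of infinite order whose six fixed points in the boundary are distinct \cite[Ch.~8]{GH}.
\end{enumerate}

\begin{lemma}\label{lem.additive}
Given $d\in\Dc_\G$ and $L\ge1$, there is $C$ such that $d(x,y)+d(y,z)\le d(x,z)+C$ whenever $x,y,z\in\G$ lie in this order on an $(L,L)$-quasi-geodesic of the Cayley graph.
\end{lemma}

\begin{proof}
Identify points of $\G$ at $d$-distance zero and embed the result in a geodesic hyperbolic space, using (H1). The path becomes a quasi-geodesic there, with constants depending only on $d$ and $L$. By (H2), $y$ is at bounded distance from a geodesic joining $x$ to $z$.
\end{proof}

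The next lemma lets us join two words without cancellation; compare Arzhantseva and Lysenok \cite{AL} and Yang's extension lemma \cite{yang}.

\begin{lemma}\label{lem.join}
There is $r$ such that for all $x,y\in\G$ we can find $a\in\G$ with $|a|\le r$ and $|xay|\ge|x|+|y|$.
\end{lemma}

\begin{proof}
Take $g_1,g_2,g_3$ as in (H4), and $K$ such that $(g_i^n|g_j^n)\le K-\delta$ for all $n\in\Z$ and $i\ne j$. Fix $n$ so that each $a_i=g_i^n$ has length greater than $4K+2\delta$, and let $r=\max_i|a_i|$. By hyperbolicity, each of the inequalities $(x^{-1}|a_i)>K$ and $(a_i^{-1}|y)>K$ holds for at most one $i$. Let $a$ be one of the $a_i$ for which both fail. Then $(a|ay)=|a|-(a^{-1}|y)>K+\delta$, so hyperbolicity and $(x^{-1}|a)\le K$ force $(x^{-1}|ay)\le K+\delta$. Hence
\[
|xay|\ge|x|+|ay|-2K-2\delta\ge|x|+|a|+|y|-4K-2\delta\ge|x|+|y|.\qedhere
\]
\end{proof}

We fix this $r$ and put $B=\{b\in\G:|b|\le r+2\delta\}$. For $u,z\in\G$ and $0\le i\le|z|$,
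\begin{equation}\label{eq.near}
|u|\le i+r\ \text{ and }\ |u^{-1}z|\le|z|-i+r\quad\Longrightarrow\quad u\in z_iB.
\end{equation}
Indeed, hyperbolicity in its four point form gives
\[
d_S(u,z_i)+|z|\le\max\{|u|+|z|-i,\ i+|u^{-1}z|\}+2\delta\le|z|+r+2\delta.
\]

\subsection{Conjugacy classes}
The next lemma translates between conjugacy classes and group elements, and has no other role. It is well known (see \cite{CK} and \cite[Sec.~3]{CT}), and we prove it for completeness.

\begin{lemma}\label{lem.conj}
Let $d\in\Dc_\G$.
\begin{enumerate}
\item There is $C$ such that $\ell_d[y]\le d(o,y)\le\ell_d[y]+C$ for every $y$ of minimal word length in its conjugacy class. In particular, only finitely many classes have $\ell_d$ below any given bound.
\item The abscissa of convergence of $\sum_{x\in\G}e^{-sd(o,x)}$ is $v_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\ne o$, let $\gamma_g$ be the bi-infinite path formed by the translates under $g^n$, $n\in\Z$, of the chosen geodesic from $o$ to $g$.

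(1) The first inequality is subadditivity. For the second we may assume that $|y|$ is large. By minimality, the subpaths of $\gamma_y$ of length $|y|$ are geodesics. So (H3) and Lemma \ref{lem.additive} give $d(o,y^{n+1})\ge d(o,y^n)+d(o,y)-C$ for all $n\ge1$, and hence $\ell_d[y]\ge d(o,y)-C$.

(2) The abscissa is the exponential growth rate of $\#\{x:d(o,x)\le T\}$, which is at least $v_d$ by (1). For the converse, call $g$ \emph{reduced} if $|g^2|\ge2|g|-3r$. Given $x$, Lemma \ref{lem.join} provides $a$ with $|a|\le r$ and $|xax|\ge2|x|$, and then $xa$ is reduced. Thus the reduced elements have the same growth rate as $\G$. As $\ell_d[g]\le d(o,g)$, it suffices to show that the class of a long reduced element $g$ contains only $O(|g|)$ long reduced elements.

Suppose that $g$ and $g'=h^{-1}gh$ are long and reduced. By (H3), $\gamma_g$ and $h\gamma_{g'}$ are quasi-geodesics with uniform constants. They pass through the points $g^n$ and $g^nh$ respectively, so their Hausdorff distance is finite, and therefore uniformly bounded by (H2). After multiplying $h$ on the left by a power of $g$, which does not change $g'$, we may thus assume that $h$ is uniformly close to the chosen geodesic from $o$ to $g$. This leaves $O(|g|)$ possibilities for $g'$.
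\end{proof}

\section{The growth rate of an average}\label{sec.average}

In this section we prove Theorem \ref{thm.average}. Only the following properties of a metric are needed.

\begin{definition}
Let $\lambda\ge1$. A function $\phi:\G\to(0,\infty)$ is \emph{$\lambda$-admissible} if for all $x,y\in\G$:
\begin{enumerate}
\item[(A1)] $\lambda^{-1}(|x|+1)\le\phi(x)\le\lambda(|x|+1)$;
\item[(A2)] $\phi(xy)\le\phi(x)+\phi(y)$; and,
\item[(A3)] $\phi(xy)\ge\phi(x)+\phi(y)-\lambda$ whenever $|xy|=|x|+|y|$.
\end{enumerate}
We write $P_\phi(s)=\sum_{x\in\G}e^{-s\phi(x)}$, and $v_\phi$ for the abscissa of convergence of this series. By (A1) and (H4), $0<v_\phi<\infty$.
\end{definition}

If $d\in\Dc_\G$, then $\phi=d(o,\cdot)+1$ is $\lambda$-admissible for all large $\lambda$ by Lemma \ref{lem.additive}, and $v_\phi=v_d$ by Lemma \ref{lem.conj}. The average of two $\lambda$-admissible functions is $\lambda$-admissible. In this section the constants in $\lesssim$, $\asymp$ and $O(1)$ depend only on $\G$, $S$ and $\lambda$. In particular, they do not depend on $s$ or $w$.

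\begin{definition}
An \emph{occurrence} of $w\in\G$ in $z\in\G$ is an integer $i$ with $0\le i\le|z|-|w|$ and $z_i^{-1}z_{i+|w|}\in BwB$. We denote the number of occurrences by $N_w(z)$.
\end{definition}

\begin{lemma}\label{lem.moments}
Let $\phi$ be $\lambda$-admissible and $v_\phi<s\le2$. Then for every $w\in\G$,
\begin{align}
\sum_{z\in\G}N_w(z)\,e^{-s\phi(z)}&\asymp e^{-s\phi(w)}P_\phi(s)^2,\label{eq.first}\\
\sum_{z\in\G}N_w(z)^2e^{-s\phi(z)}&\lesssim e^{-2s\phi(w)}P_\phi(s)^3+(|w|+1)\,e^{-s\phi(w)}P_\phi(s)^2.\label{eq.second}
\end{align}
\end{lemma}

\begin{proof}
The set $BwB$ has at most $(\#B)^2$ elements, and $\phi=\phi(w)+O(1)$ on it by (A1) and (A2).

\emph{Upper bounds.} An occurrence $i$ cuts the geodesic for $z$ into three pieces: $z=xuy$, with $|x|=i$, $u\in BwB$ and $|z|=|x|+|u|+|y|$. The pieces determine $(z,i)$, and (A3) gives
\[
\phi(z)\ge\phi(x)+\phi(w)+\phi(y)-O(1).
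\]
Summing over $x,u,y$ proves the upper bound in \eqref{eq.first}.

Next, $N_w(z)^2$ counts ordered pairs $(i,j)$ of occurrences. At most $(2|w|+1)N_w(z)$ pairs have $|i-j|\le|w|$, and by \eqref{eq.first} these contribute the second term of \eqref{eq.second}. A pair with $j>i+|w|$ cuts the geodesic into five pieces, $z=xuyu'y'$ with $u,u'\in BwB$, which determine $(z,i,j)$. Applying (A3) and summing as before gives the first term. Pairs with $i>j+|w|$ are symmetric.

\emph{Lower bound.} Given $x,y\in\G$, apply Lemma \ref{lem.join} twice to choose $a,a'$ of length at most $r$ such that
\[
z=xawa'y\quad\text{satisfies}\quad|z|\ge|x|+|w|+|y|.
\]
Put $i=|x|$. Then \eqref{eq.near} applies to $xa$ with index $i$, and to $xaw$ with index $i+|w|$. So $xa\in z_iB$ and $xaw\in z_{i+|w|}B$, which shows that $i$ is an occurrence of $w$ in $z$. The map $(x,y)\mapsto(z,i)$ is at most $(\#B)^3$-to-one, because $(z,i)$ and the three elements $a,\,a',\,z_i^{-1}xa\in B$ determine $x$ and $y$. By (A2) we have $\phi(z)\le\phi(x)+\phi(w)+\phi(y)+O(1)$. Summing over $x,y$ proves the lower bound in \eqref{eq.first}.
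\end{proof}

\begin{lemma}\label{lem.pole}
If $\phi$ is $\lambda$-admissible and $v_\phi<s\le2$, then $P_\phi(s)\asymp(s-v_\phi)^{-1}$.
\end{lemma}

\begin{proof}
Write $P=P_\phi$ and $v=v_\phi$. Since $N_o(z)=|z|+1\asymp\phi(z)$, the case $w=o$ of \eqref{eq.first} reads $-P'\asymp P^2$. That is, $(1/P)'\asymp1$ on $(v,2]$, and integrating gives $1/P(s)\gtrsim s-v$.

For the reverse inequality let $P_n(s)=\sum_{|z|\le n}e^{-s\phi(z)}$. Cut each $z$ with $|z|\le n$ at each of its $|z|+1$ positions. Both pieces have length at most $n$, so (A1) and (A3) give $-P_n'\le\lambda e^{2\lambda}P_n^2$ on all of $(0,2]$. Hence
\[
1/P_n(s)\le1/P_n(t)+\lambda e^{2\lambda}(s-t)\qquad\text{for }0<t<v.
\]
As $n\to\infty$ we have $P_n(t)\to\infty$. Letting $t$ increase to $v$ then yields $1/P(s)\lesssim s-v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.average}]
Put $\phi=d(o,\cdot)+1$, $\psi=d_\ast(o,\cdot)+1$ and $\mu=(\phi+\psi)/2$, and choose $\lambda$ so that all three are $\lambda$-admissible. We must show that $v_\mu<1$. Since $P_\mu^2\le P_\phi P_\psi$, we have $v_\mu\le1$.

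Let $w\in\G$ and $1<s\le2$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{z\in\G}N_w(z)\,e^{-s\mu(z)}\Big)^2\le\Big(\sum_{z\in\G}e^{-s\phi(z)}\Big)\Big(\sum_{z\in\G}N_w(z)^2e^{-s\psi(z)}\Big).
\]
Apply \eqref{eq.first} on the left and \eqref{eq.second} on the right, and multiply by $e^{s\psi(w)}$. This gives
\[
e^{-s\phi(w)}P_\mu(s)^4\lesssim P_\phi(s)\Big(e^{-s\psi(w)}P_\psi(s)^3+(|w|+1)P_\psi(s)^2\Big).
\]
By Lemma \ref{lem.pole} and $v_\phi=v_\psi=1$, there is therefore $C=C(\G,S,\lambda)\ge1$ such that
\begin{equation}\label{eq.key}
\Big(\frac{s-1}{s-v_\mu}\Big)^4e^{-s\phi(w)}\le C\Big(e^{-s\psi(w)}+(s-1)(|w|+1)\Big).
\end{equation}
Suppose that $v_\mu=1$. Letting $s$ decrease to $1$ with $w$ fixed, we obtain $\psi(w)\le\phi(w)+\log C$. This holds for every $w$, and also with $\phi$ and $\psi$ exchanged. So $d-d_\ast$ is bounded, contrary to the hypothesis.
\end{proof}

\section{Length spectra on subsets}\label{sec.subsets}

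\begin{proof}[Proof of Theorem \ref{thm.main}]
Replacing $d,d_\ast$ by $v_dd,v_{d_\ast}d_\ast$ divides $v_d(E)$, $v_d$ and $\beta$ by $v_d$, and keeps the error term sublinear. So we assume that $v_d=v_{d_\ast}=1$, and write $\theta=\theta_{d_\ast/d}$.

By Lemma \ref{lem.conj}(2), $\theta(0)=1$. If $t\in[0,1]$ and $b<0$, then $td_\ast+bd\le t'd_\ast+O(1)$ for some $t'<1$, because $d$ and $d_\ast$ are quasi-isometric. The series defining $\theta$ then diverges. Thus $\theta\ge0$ on $[0,1]$, and $0\le\beta(d,d_\ast)\le1$.

To prove \eqref{eq.gap}, fix $t\in[0,1]$, $b>\theta(t)$ and $\epsilon>0$. Represent each class in $E$ by an element $y$ of minimal word length. By Lemma \ref{lem.conj}(1), applied to both metrics, all but finitely many of these elements satisfy
\[
td_\ast(o,y)+bd(o,y)\le(t+b)\ell_d[y]+f(\ell_d[y])+O(1)\le(t+b+\epsilon)\ell_d[y].
\]
Since $b>\theta(t)$, the sum $\sum_{[y]\in E}e^{-(t+b+\epsilon)\ell_d[y]}$ is finite, and so $v_d(E)\le t+b+\epsilon$. The infimum over $t,b,\epsilon$ is $1-\beta(d,d_\ast)$, which proves \eqref{eq.gap}.

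(1)$\Rightarrow$(3). If $d-\tau d_\ast$ is bounded, then $\ell_d=\tau\ell_{d_\ast}$, and comparing growth rates gives $\tau=1$. So (1) fails.

(3)$\Rightarrow$(2). The difference $d-d_\ast$ is unbounded, so the series in Theorem \ref{thm.average} converges for some $s\in(0,1)$. For any such $s$ we have $\theta(s/2)\le s/2$, and hence
\begin{equation}\label{eq.beta}
\beta(d,d_\ast)\ge1-s>0.
\end{equation}

(2)$\Rightarrow$(1). If (1) fails, then \eqref{eq.gap} applies with $E=\conj$ and $f=0$. It gives $1\le1-\beta(d,d_\ast)$, so (2) fails.
\end{proof}

\section{Applications}\label{sec.applications}

The version of rigidity for unnormalised metrics, \cite[Thm.~1.6]{CR}, was originally proved with a large deviation theorem. It can be read off from Theorem \ref{thm.main}.

\begin{corollary}
Let $d,d_\ast\in\Dc_\G$, and let $E\subset\conj$ satisfy $v_d(E)=v_d$ and $v_{d_\ast}(E)=v_{d_\ast}$. If $|\ell_d[x]-\ell_{d_\ast}[x]|\le f(\ell_d[x])$ on $E$ for some function $f(t)=o(t)$, then $d$ and $d_\ast$ are roughly isometric.
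\end{corollary}

\begin{proof}
For each $\epsilon>0$ we have $(1-\epsilon)\ell_d\le\ell_{d_\ast}\le(1+\epsilon)\ell_d$ on all but finitely many classes of $E$. Hence $v_d=v_d(E)=v_{d_\ast}(E)=v_{d_\ast}$. Now \eqref{eq.gap} applies to $E$ and forces $\beta(d,d_\ast)=0$. So $d$ and $d_\ast$ are roughly similar, and the scaling factor is $1$ because their growth rates agree.
\end{proof}

Finally, \eqref{eq.key} turns one element on which the metrics differ substantially into a lower bound for the gap.

\begin{corollary}\label{cor.effective}
For each $\lambda\ge1$ there is $K=K(\G,S,\lambda)$ with the following property. Let $d,d_\ast\in\Dc_\G$ have growth rate $1$, with $d(o,\cdot)+1$ and $d_\ast(o,\cdot)+1$ both $\lambda$-admissible. If $d_\ast(o,w)\ge d(o,w)+K$ for some $w\in\G$, then
\[
\beta(d,d_\ast)\ge\frac{e^{-2d(o,w)}}{K(|w|+1)}.
\]
\end{corollary}

\begin{proof}
We use the notation of \eqref{eq.key} and take $K=32e^2C$. As $K>\log C$, the proof of Theorem \ref{thm.average} shows that $\eta=1-v_\mu$ is positive, and $\beta(d,d_\ast)\ge\eta$ by \eqref{eq.beta}. Taking $s=1+\eta$ in \eqref{eq.key} gives
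\[
e^{-s\phi(w)}\le16Ce^{-K}e^{-s\phi(w)}+16C\eta(|w|+1).
\]
Since $16Ce^{-K}\le1/2$ and $s\le2$, we conclude that $32C\eta(|w|+1)\ge e^{-2\phi(w)}=e^{-2}e^{-2d(o,w)}$.
\end{proof}

\end{document}
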